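# A short proof of Liu's compactness theorem for hyperkähler 4-manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Liu proved that, in the absence of homology classes of square −2, hyperkähler triples on a compact 4-manifold converge whenever their boundary values converge to a framing of positive mean curvature. We give a short proof. The boundary values determine the normal Taylor series of the metric, so one can attach a cylinder of uniformly bounded geometry to the *outside* of the manifold. Noncollapsing then follows from Bishop–Gromov, and one blow-up on a manifold without boundary bounds the curvature. The argument also proves Liu's two generalisations.

## 1. Introduction

A *hyperkähler triple* on an oriented 4-manifold is a triple $\omega=(\omega^1,\omega^2,\omega^3)$ of closed 2-forms with $\omega^a\wedge\omega^b=2\delta^{ab}\mu$, where $\mu$ is a positive volume form. It determines a Ricci-flat metric $g$ with volume form $\mu$, for which the $\omega^a$ are self-dual and parallel.

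A *framing* of an oriented 3-manifold is a triple $\gamma$ of 2-forms that is a basis at each point. It is orthonormal for a unique metric $h_\gamma$. Using this metric, put
$$H_\gamma=\tfrac12\sum_a\langle\gamma^a,d{*}\gamma^a\rangle .$$
If $\gamma$ is the boundary value of a hyperkähler triple, then $h_\gamma$ is the induced metric and $H_\gamma$ is the mean curvature. Our sign convention makes the boundary of a Euclidean ball have $H>0$.

**Theorem 1** (Liu [15, Theorems 1.2 and 1.3]). *Let $X$ be a compact connected oriented 4-manifold with nonempty boundary $Y$, and let $\omega_i$ be hyperkähler triples on $X$. Suppose that:*

1. *there are orientation-preserving diffeomorphisms $u_i$ of $Y$ such that $\gamma_i=u_i^*(\omega_i|_Y)$ converges smoothly to a framing $\gamma$ with $H_\gamma>0$;*
2. *there is $a>0$ such that $\left|\int_C\omega_i\right|\ge a$ for all $i$ and all $C\in H_2(X,\mathbb Z)$ with $C^2=-2$.*

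*Then there are a hyperkähler triple $\omega$ on $X$ and diffeomorphisms $f_i$ of $X$ such that the whole sequence $f_i^*\omega_i$ converges to $\omega$, smoothly up to the boundary. For any sufficiently large $j$, they can be chosen so that $u_j^*(\omega|_Y)=\gamma$.*

Liu's main theorem is the case where $X$ has no class of square $-2$, so that hypothesis 2 is vacuous. Section 5 proves the extension to torsion-free hypersymplectic triples [15, Theorem 1.4]. Connectedness is only a convenience: if every component of $X$ has boundary, carry out Step 4 below one component at a time.

**The boundary value of the limit.** If $u_j$ extends to a diffeomorphism of $X$, pulling back by the extension gives $\omega|_Y=\gamma$ exactly. In general this equality must be read modulo diffeomorphisms of $Y$, as in the moduli space formulation of [15, §4.3].

For example, take the constant sequence on flat $D^2\times T^2$ with $\omega^1=dx^1\wedge dx^2+dx^3\wedge dx^4$. Let $u_i$ be the cyclic permutation of the factors of $Y=T^3$ that carries $\partial D^2\times S^1\times\{\mathrm{pt}\}$ to $\{\mathrm{pt}\}\times T^2$. Then $\gamma^1$ has nonzero integral over a torus that bounds in $X$, so no closed form on $X$ restricts to $\gamma^1$.

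### Previous work

The filling problem for framings was posed by Fine, Lotay and Singer [9]. The only proof of Theorem 1 that I know is Liu's [15]; see also [16]. Its central difficulty is that curvature blow-up, collapse and degeneration of the inward collar of $Y$ must be excluded together. Liu separates them using:

- convergence theory in boundary harmonic coordinates [3];
- the Cheeger–Tian $\varepsilon$-regularity theorem for possibly collapsed metrics [7], applied on a succession of scales approaching the boundary;
- a rigidity lemma for flat, totally geodesic boundaries;
- a theorem on focal points, and a further blow-up to bound the boundary injectivity radius.

### What is new

The proof below needs none of these four tools, and it never estimates the inward collar. It builds an outward collar from the boundary data alone, *before any interior estimate is known*. This removes the boundary, and the collar itself supplies the volume needed for noncollapsing. Section 4 also gives a direct argument for passing from local to global uniqueness.

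Attaching collars is an old device. Wong [19] uses warped collars to obtain Gromov–Hausdorff compactness. Müller [17] extends metrics whose curvature and inward collars are already controlled. The exclusion of ALE bubbles by their $-2$ classes and the use of Biquard's local uniqueness theorem are as in [15]. No result of [15] is used.

## 2. Quoted results

Besides textbook Riemannian geometry, the proof of Theorem 1 uses three results. Liu's proof relies on them as well.

**(A) Compactness without boundary** [1, 6, 12]. Let $(M_i,g_i,p_i)$ be complete pointed Riemannian $n$-manifolds without boundary, with $|\mathrm{Rm}|\le C$ and $\operatorname{vol}B(x,1)\ge v>0$ for all $x$. Then every point is the centre of a harmonic chart of uniform size, in which $g_i$ and $g_i^{-1}$ are uniformly bounded in $C^{1,\alpha}$.

If also $|\nabla^k\mathrm{Ric}|\le C_k$ for all $k$, a subsequence converges smoothly to a complete pointed manifold $(M,g,p)$. That is, there are embeddings $F_i$ into $M_i$ of connected open sets exhausting $M$, with $F_i(p)=p_i$ and $F_i^*g_i\to g$ in $C^\infty_{\rm loc}$. For each $R$ we have $B(p_i,R)\subset F_i(B(p,2R))$ when $i$ is large. By Arzelà–Ascoli, tensors that are uniformly bounded together with each covariant derivative subconverge along with the metrics.

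**(B) ALE spaces** (Bando–Kasue–Nakajima [4], Kronheimer [13]). Let $N$ be a complete nonflat hyperkähler 4-manifold with $\int_N|\mathrm{Rm}|^2<\infty$ and $\operatorname{vol}B(p,r)\ge vr^4$ for some $v>0$ and all $r$. Then $N$ is diffeomorphic, preserving orientation, to the minimal resolution of $\mathbb C^2/\Gamma$ for a nontrivial finite group $\Gamma\subset SU(2)$. In particular it contains a sphere of self-intersection $-2$.

**(C) Local uniqueness** (Biquard [5, Théorème 4]; see also [2]). Suppose a diffeomorphism between the boundaries of two smooth compact Ricci-flat manifolds preserves the first and second fundamental forms. Then it extends to an isometry between neighbourhoods of the boundaries. We also use that Ricci-flat metrics are real analytic in normal coordinates about interior points [8].

## 3. Compactness

Constants are independent of $i$. After discarding finitely many terms, we have $H_{\gamma_i}\ge H_0>0$. Write $g_i$ for the metric of $\omega_i$.

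### Step 1. Attach a cylinder

Parametrise a neighbourhood of the boundary by $(y,t)\mapsto\exp_{u_i(y)}(t\,n_i)$, where $n_i$ is the inward unit normal and $0\le t<\delta_i$. We need no lower bound on $\delta_i$. By self-duality,
$$g_i=dt^2+h_i(t),\qquad \omega_i=\gamma_i(t)-dt\wedge\eta_i(t),\tag{1}$$
where $\gamma_i(0)=\gamma_i$, $h_i(t)=h_{\gamma_i(t)}$ and $\eta_i(t)=*_{h_i(t)}\gamma_i(t)$. The equation $d\omega_i=0$ says
$$d_Y\gamma_i(t)=0,\qquad \partial_t\gamma_i(t)=-d_Y\eta_i(t).\tag{2}$$

Differentiate (2) repeatedly in $t$. By induction, each $t$-derivative of $\gamma_i(t)$, $h_i(t)$ or $\eta_i(t)$ at $t=0$ is a universal smooth function of the framing $\gamma_i$ and finitely many of its derivatives along $Y$. Hence for each $k$ the tensors
$$h_{i,k}=\partial_t^kh_i(0),\qquad \eta_{i,k}=\partial_t^k\eta_i(0)$$
are bounded in $C^\infty(Y)$, uniformly in $i$.

We now apply Borel's construction. Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. For $t\le0$ define
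$$
\begin{aligned}
h_i(t)&=h_{i,0}+\sum_{k\ge1}\chi(t/\epsilon_k)\frac{t^k}{k!}h_{i,k},\\
\eta_i(t)&=\sum_{k\ge0}\chi(t/\epsilon_k)\frac{t^k}{k!}\eta_{i,k},\\
\gamma_i(t)&=\gamma_i-\int_0^t d_Y\eta_i(\tau)\,d\tau .
\end{aligned}
$$
For $k\ge1$ and $\epsilon_k\le1$, the $k$-th term of each series has $C^{k-1}$ norm at most $C_k\epsilon_k$. Take $\epsilon_0=1$. Choose the other $\epsilon_k\in(0,1]$, independently of $i$, so that $\sum_{k\ge1} C_k\epsilon_k$ is small. Then $h_i(t)\ge\frac12h_{i,0}$, and all three families are bounded in $C^\infty(Y\times(-\infty,0])$, uniformly in $i$. They are independent of $t$ for $t\le-1$. At $t=0$ they have the same Taylor series as the original families.

Formula (1) therefore extends $g_i$ and $\omega_i$ smoothly to
$$M_i=X\cup_{u_i}\big(Y\times(-\infty,0]\big).$$
This is a complete manifold without boundary. The extended triple need not be hyperkähler, but it is closed, since (2) still holds.

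On $X$ we have $\mathrm{Ric}=0$ and $\nabla\omega_i=0$, and on the cylinder everything is uniformly bounded. Thus
$$|\nabla^k\mathrm{Ric}_{g_i}|+|\nabla^k\omega_i|\le C_k\quad\text{on all of }M_i,\qquad k\ge0.\tag{3}$$

### Step 2. Volume and energy bounds

Every point of $X$ lies within $3/H_0$ of $Y$. Indeed, along a shortest geodesic from $Y$, the mean curvature of the parallel hypersurfaces is finite before the endpoint. It satisfies $H(0)\ge H_0$ and the Riccati inequality $H'\ge H^2/3$, which forces blow-up by time $3/H_0$.

So every $x\in M_i$ lies within $R_0=3/H_0+1$ of a point $z\in Y\times(-\infty,-1]$. The ball $B(z,1)$ lies in the cylinder and has volume at least some $v_0>0$. Hence $\operatorname{vol}B(x,R_0+1)\ge v_0$. By (3) and Bishop–Gromov, there is $v>0$ with
$$\operatorname{vol}B(x,r)\ge vr^4\qquad\text{for all }x\in M_i,\ 0<r\le1.\tag{4}$$

Put $X_i^+=X\cup(Y\times[-2,0])$. It is connected and lies within bounded distance of $Y$, whose finitely many components have bounded diameter. So $X_i^+$ has bounded diameter, and by volume comparison it has bounded volume. Its metric is a product near its boundary, so Chern–Gauss–Bonnet has no boundary term:
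$$\int_{X_i^+}|\mathrm{Rm}|^2=32\pi^2e(X)+\int_{X_i^+}\big(4|\mathrm{Ric}|^2-\mathrm{scal}^2\big)\le C.\tag{5}$$
Here $e(X)$ is the Euler characteristic.

### Step 3. The curvature is bounded

Suppose that $\lambda_i=\max_{M_i}|\mathrm{Rm}|\to\infty$ along a subsequence. The cylinders have bounded curvature, so for large $i$ the maximum is attained at a point $p_i\in X$.

By (3), (4) and (A), a subsequence of $(M_i,\lambda_ig_i,\lambda_i\omega_i,p_i)$ converges smoothly to a complete limit $(N,g,\omega,p)$ with $|\mathrm{Rm}|(p)=1$. In the rescaled metric, $|\nabla(\lambda_i\omega_i)|\le C_1\lambda_i^{-1/2}$, so $\omega$ is parallel. Since $p_i\in X$, it satisfies at $p$ the algebraic conditions of a hyperkähler triple with metric $g$, and hence it does so everywhere. The embeddings $F_i$ from (A) preserve orientation, because they do so at $p$.

By (4) and (5), $N$ has Euclidean volume growth and finite $\int|\mathrm{Rm}|^2$. So (B) gives a sphere $S\subset N$ with $S^2=-2$. For large $i$, the sphere $F_i(S)$ represents a class $A_i\in H_2(M_i,\mathbb Z)=H_2(X,\mathbb Z)$ of square $-2$. Since $\omega_i$ is closed on $M_i$,
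$$\int_{A_i}\omega_i=\lambda_i^{-1}\int_SF_i^*(\lambda_i\omega_i)\longrightarrow0 .$$
This contradicts hypothesis 2. Hence $|\mathrm{Rm}|\le C$ on $M_i$.

### Step 4. Cut the cylinder off again

Apply (A) without rescaling, with base points in $X$. A subsequence of $(M_i,g_i,\omega_i)$ converges to some $(M,g,\omega)$, with embeddings $F_i$. By the diameter bound, $F_i^{-1}$ is defined on $X_i^+$ for large $i$ and maps it into a fixed compact set.

Let $J_i$ be the restriction of $F_i^{-1}$ to $Y\times[-1,0]$. It is an isometric embedding from $g_i$ to $F_i^*g_i$. Both sequences of metrics are uniformly positive and bounded in $C^\infty$ on the relevant compact sets. So $dJ_i$ is bounded, and the transformation law for Christoffel symbols bounds all higher derivatives.

A subsequence of the $J_i$ thus converges smoothly to an immersion $J$, with $J^*g=dt^2+h(t)$. At $t=0$,
$$\tfrac12\operatorname{tr}_h\partial_th=-\lim_i H_{\gamma_i}=-H_\gamma .\tag{6}$$

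**Claim.** *The immersion $\iota=J(\cdot,0):Y\to M$ is injective.*

*Proof.* Suppose $\iota(y)=\iota(y')=q$ with $y\ne y'$. Choose disjoint small neighbourhoods $V,V'$ of $(y,0),(y',0)$ that are embedded by $J$. Near $q$ their images are $\{f\le0\}$ and $\{f'\le0\}$, where $f,f'$ are the signed distances to the two sheets of $\iota$.

The sets $\{f<0\}$ and $\{f'<0\}$ are disjoint near $q$. Otherwise, by the inverse function theorem, a common point would lie in $J_i(V)\cap J_i(V')$ for large $i$, although $J_i$ is injective.

Thus $f'\ge0$ on $\{f\le0\}$, and so $\nabla f'=-\nabla f$ at $q$. The function $f+f'$ therefore has a critical point at $q$, and its restriction to $\{f=0\}$ has a minimum there. So its Hessian has nonnegative trace on the common tangent space of the sheets. By (6) this trace equals $-H_\gamma(y)-H_\gamma(y')<0$, a contradiction. ∎

So $\iota$ is an embedding, and $J_i(\cdot,0)\to\iota$ smoothly. Using a tubular neighbourhood of $\iota(Y)$, choose diffeomorphisms $\psi_i\to\mathrm{id}$ of $M$, supported in a fixed compact set, with $\psi_i\circ\iota=J_i(\cdot,0)$. Replace $F_i$ by $F_i\circ\psi_i$, so that $F_i\circ\iota=u_i$.

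Now $F_i^{-1}(X)$ is a compact connected domain with boundary $\iota(Y)$. It is the closure of one of the finitely many components of $M\setminus\iota(Y)$, so along a subsequence it is a fixed domain $X_\infty$. We have obtained diffeomorphisms
$$F_i:X_\infty\to X\quad\text{with}\quad F_i\circ\iota=u_i,\qquad F_i^*\omega_i\to\omega\ \text{ in }C^\infty(X_\infty).\tag{7}$$
Since the metrics converge too, $\omega$ is a hyperkähler triple on $X_\infty$. Moreover $\iota^*\omega=\lim\gamma_i=\gamma$.

Thus every subsequence has a further subsequence with a limit $(X_\infty,\omega,\iota)$ as in (7).

## 4. Uniqueness of the limit

**Proposition 2.** *Let $(X,g)$ and $(X',g')$ be compact Ricci-flat manifolds without closed components, whose boundaries have positive mean curvature. Every diffeomorphism $\partial X\to\partial X'$ preserving the first and second fundamental forms extends to an isometry $X\to X'$.*

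We continue the isometry from (C) analytically. The second variation argument of Frankel and Lawson [11, 14] shows that the continuation cannot run into the boundary.

*Proof.* By (C), the map extends to an isometry $\phi$ between normal collars of some width $2\epsilon$. Remove the collars of width $\epsilon$ to obtain compact domains $D\subset\operatorname{int}X$ and $D'\subset\operatorname{int}X'$. For small $\epsilon$ their boundaries have $H>0$.

Let $G$ be the space of germs of local isometries from $\operatorname{int}X$ to $\operatorname{int}X'$, with the sheaf topology. It is Hausdorff, because an isometry of a connected open set is determined by any one of its germs. The source and target maps $s,s'$ are local isometries for the metric $s^*g=s'^*g'$ on $G$. Define the closed sets
$$K=s^{-1}(D)\cap s'^{-1}(D'),\qquad \Sigma=K\cap\big(s^{-1}(\partial D)\cup s'^{-1}(\partial D')\big).$$
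Then $K\setminus\Sigma$ is open in $G$. Let $\Sigma_0\subset\Sigma$ be the compact set of germs of $\phi$ at points of $\partial D$. Near $\Sigma_0$, the set $K$ is a manifold with boundary $\Sigma_0$, and $\Sigma$ coincides with $\Sigma_0$. Hence $\Sigma_1=\Sigma\setminus\Sigma_0$ is closed.

Choose $r\in(0,\epsilon)$ smaller than the injectivity radii at all points of $D$ and $D'$. A germ $\psi\in K$ from $x$ to $x'$ equals $\exp_{x'}\circ\, d\psi\circ\exp_x^{-1}$. By analyticity this formula defines an isometry $B(x,r)\to B(x',r)$. So closed balls of radius $r/2$ in $G$ centred in $K$ are compact. Proceeding in steps of length $r/4$, we obtain:

$(*)$ For each $L$, the paths in $K$ that start on $\Sigma_0$ and have length at most $L$ all lie in one compact set.

Let $Z$ be the set of points joined to $\Sigma_0$ by a path of finite length in $K$. We claim that $Z\cap\Sigma_1=\emptyset$.

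Otherwise, $(*)$ and Arzelà–Ascoli give a shortest path $c:[0,\ell]\to K$ from $\Sigma_0$ to $\Sigma_1$, with unit speed and $\ell>0$. It meets $\Sigma$ only at its endpoints, so it is a geodesic, and it leaves $\Sigma_0$ orthogonally. By symmetry we may assume that it ends on the smooth hypersurface $T=s^{-1}(\partial D)$.

Any path from $\Sigma_0$ to $T$ that is $C^1$-close to $c$ first enters $K\setminus\Sigma$ and never returns to $\Sigma_0$. Its endpoint is not in $K\setminus\Sigma$, so it has an initial segment in $K$ ending on $\Sigma_1$. Its length is therefore at least $\ell$.

It follows that $c$ meets $T$ orthogonally and has nonnegative second variation among paths from $\Sigma_0$ to $T$. Summing over a parallel orthonormal frame normal to $c$ gives
$$0\le-\int_0^\ell\mathrm{Ric}(\dot c,\dot c)\,dt-H_{\partial D}\big(s(c(0))\big)-H_{\partial D}\big(s(c(\ell))\big)<0 .$$
This contradiction proves the claim.

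Hence $Z$ is a Riemannian manifold with boundary $\Sigma_0$, and it is complete by $(*)$. The maps $s:Z\to D$ and $s':Z\to D'$ are local isometries taking interior to interior and boundary to boundary, so they are coverings. Each boundary point has exactly one preimage, so both are isometries. Finally, $s'\circ s^{-1}$ agrees with $\phi$ near $\partial D$, and together they give the required isometry. ∎

*Remark.* Mean convexity cannot be replaced here by the condition $\pi_1(X,\partial X)=0$, which is the one used in §4.5 of the arXiv version of [15]. Milnor's immersed plane curve bounds two inequivalent immersed discs (see [18]). The resulting flat metrics on $D^2\times T^2$ are isometric near the boundary, but that isometry does not extend.

**End of the proof of Theorem 1.** Let $(X_\infty,\omega,\iota)$ and $(X'_\infty,\omega',\iota')$ be two limits as in (7). By (1) and (2), $\gamma$ determines both fundamental forms of the boundary. So $\iota'\circ\iota^{-1}$ extends to an orientation-preserving isometry $\Phi$. The triples $\Phi^*\omega'$ and $\omega$ are parallel, and by (1) they agree at boundary points. Hence they are equal.

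We may therefore use one and the same $(X_\infty,\omega,\iota)$ for all the subsequences in (7). Choose a metric $\mathrm{dist}$ for the $C^\infty$ topology, and set
$$d_i=\inf\{\mathrm{dist}(F^*\omega_i,\omega)\ :\ F:X_\infty\to X\text{ a diffeomorphism},\ F\circ\iota=u_i\},$$
with $\inf\emptyset=\infty$. Every subsequence of $(d_i)$ has a further subsequence tending to $0$, so $d_i\to0$. Thus (7) holds along the whole sequence, with $F_i$ defined for all $i\ge i_0$.

Fix any $j\ge i_0$. The triple $(F_j^{-1})^*\omega$ and the diffeomorphisms $f_i=F_i\circ F_j^{-1}$, with $f_i=\mathrm{id}$ for $i<i_0$, have the required properties. ∎

## 5. Torsion-free hypersymplectic triples

A triple $\omega$ of closed 2-forms is *hypersymplectic* if $\omega^a\wedge\omega^b=2Q_{ab}\,\mu$, where $\mu$ is a positive volume form and $Q$ is a positive definite matrix function with $\det Q=1$. It determines a metric $g$ with volume form $\mu$ for which it is self-dual. It is *torsion-free* if $d(Q^{-1}\omega)=0$.

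We recall the standard description of such triples, due to Donaldson and Fine–Yao (see [10]). After replacing $\omega$ by $-\omega$ if necessary, $d\theta^{123}-\sum_a\omega^a\wedge d\theta^a$ is a parallel $G_2$-structure on $X\times T^3$. Its metric is the Ricci-flat metric $\hat g=g+\sum Q_{ab}\,d\theta^ad\theta^b$. On $X$ this gives
$$
\begin{aligned}
\mathrm{Ric}&=\tfrac14\operatorname{tr}(Q^{-1}dQ\otimes Q^{-1}dQ),\\
\Delta Q&=g^{\mu\nu}\,\partial_\mu Q\,Q^{-1}\partial_\nu Q,\\
\nabla\omega&=\tfrac12\,dQ\,Q^{-1}\otimes\omega .
\end{aligned}\tag{8}
$$
The first two equations express that $\hat g$ is Ricci-flat. They show that $\mathrm{Ric}\ge0$ and that $Q$ is a harmonic map to the nonpositively curved space $SL(3,\mathbb R)/SO(3)$. The third expresses that the 3-form is parallel along $X$.

Formula (1) still holds, where $h(t)$ is now the metric for which $\gamma(t)$ has Gram matrix $Q(t)$. The torsion-free condition supplements (2) with
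$$(\partial_tQ^{-1})\,\gamma=-d_YQ^{-1}\wedge\eta .\tag{9}$$
This determines $\partial_tQ$, because $\gamma$ is a basis. So the boundary values $(\gamma,Q')$ of $(\omega,Q)$ determine all normal derivatives by universal formulas. In particular they determine the mean curvature, which we denote by $H_{\gamma,Q'}$.

**Theorem 3** (Liu [15, Theorem 1.4]). *Theorem 1 holds for torsion-free hypersymplectic triples, with hypothesis 1 replaced by the following: $u_i^*(\omega_i|_Y,Q_i|_Y)$ converges smoothly to $(\gamma,Q')$, where $\gamma$ is a framing, $Q'$ is positive definite and $H_{\gamma,Q'}>0$. The limit is torsion-free hypersymplectic and satisfies $u_j^*(\omega|_Y,Q|_Y)=(\gamma,Q')$.*

*Proof.* The proof of Theorem 1 applies with four additions.

*First-order bounds.* By the Bochner formula for harmonic maps, the energy density of $Q_i$ is subharmonic, as in [10, 15]. It is bounded on $Y$ by (9), and hence on $X$. Since $\mathrm{Ric}\ge0$, every point is still within $3/H_0$ of $Y$. So $Q_i$ stays in a compact subset of $SL(3,\mathbb R)/SO(3)$.

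In Step 1, extend $Q_i$ by the same formula as $h_i$, keeping it uniformly positive definite. Then $Q_i^{\pm1}$, $dQ_i$, $\omega_i$ and $\mathrm{Ric}$ are uniformly bounded on $M_i$. Step 2 now applies unchanged.

*Higher derivatives.* On $M_i$, equations (8) hold up to error terms that vanish on $X$ and are uniformly bounded together with each covariant derivative. This remains true after rescaling by $\lambda_i\ge1$, and the errors tend to zero if $\lambda_i\to\infty$.

In Steps 3 and 4 we apply (A) to metrics with bounded curvature and noncollapsed unit balls. So we have harmonic charts of uniform size with $g_i$ bounded in $C^{1,\alpha}$. Since $\Delta Q_i$ is bounded, interior estimates bound $Q_i$ in $C^{1,\alpha}$ too. In these charts the first two equations of (8) take the form
$$g^{\mu\nu}\partial_\mu\partial_\nu(g,Q)=P(g,Q,\partial g,\partial Q)+\text{error},$$
with $P$ a universal smooth function. For $k\ge1$, interior Schauder estimates turn $C^{k,\alpha}$ bounds on $(g_i,Q_i)$ into $C^{k+1,\alpha}$ bounds. The third equation then bounds all derivatives of $\omega_i$. These bounds replace (3), and $Q_i$ subconverges along with $g_i$ and $\omega_i$.

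*The bubble.* In Step 3 the rescaled norm of $dQ_i$ is $O(\lambda_i^{-1/2})$. So in the limit $Q$ is constant, $\omega$ is parallel, and $Q^{-1/2}\omega$ is a hyperkähler triple. The contradiction is the same. Step 4 then gives a torsion-free limit with boundary values $(\gamma,Q')$.

*Uniqueness.* Following Liu, we pass to $X_\infty\times T^3$. For two limits, the Ricci-flat metrics $\hat g$ and $\hat g'$ have the same fundamental forms along $Y\times T^3$, by (2) and (9). Their mean curvature is $H_{\gamma,Q'}>0$, since $\det Q=1$. Proposition 2 gives an isometry extending the identity of $Y\times T^3$.

An isometry is determined by its boundary values, so this one commutes with the $T^3$-action. It therefore descends to an isometry $\Phi:X_\infty\to X'_\infty$ that preserves $Q$, the Gram matrix of the generators of the action. Now $\omega$ and $\Phi^*\omega'$ agree at boundary points by (1). Both solve the third equation of (8), which is a linear ODE along each path. Hence they are equal, and the proof ends as before. ∎
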